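\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,times}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{From single photons to ballistic universal quantum computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ballistic linear-optical quantum computer prepares its entangled resource in a fixed passive network and adapts only the bases of the final single-qubit measurements. Existing schemes of this kind for photonic qubits must be supplied with entangled states, the smallest being three-photon GHZ states and Bell pairs. We prove that no entangled input is needed. Single photons, a fixed interferometer of constant depth and photon counting produce a state which single-qubit projective measurements convert into an exact cluster state, with sites missing independently at any desired small rate. The number of photons per cluster qubit does not grow with the computation, and there is a nonzero threshold for photon loss. The construction rests on a passive source whose detectors reveal chosen linear checks on the output occupations while hiding the remaining information. Our constants are far too large for an experiment. The result settles a question of principle: given single photons, no switching is required before the final measurements.
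\end{abstract}
\maketitle

Knill, Laflamme and Milburn \cite{KLM} established that single photons, interferometers and photon counters suffice for quantum computation, provided that the interferometers are reconfigured in response to earlier detections. Cluster states \cite{RB,Nielsen} and fusion gates \cite{BR} lowered the cost, but still relied on switches to collect the successes of probabilistic gates. Switches are lossy and hard to build. Kieling, Rudolph and Eisert \cite{Kieling} showed that percolation can replace them, if sources of four- or five-photon entangled states are available. Such a scheme is called \emph{ballistic}.

The input states have since become smaller. Gimeno-Segovia, Shadbolt, Browne and Rudolph \cite{GSBR}, and concurrently Zaidi et al.\ \cite{Zaidi}, used boosted Bell measurements \cite{Grice,Ewert} to reduce them to three-photon GHZ states. Pant et al.\ \cite{Pant} lowered the required fusion probability from $0.625$ to $0.5898$. Rudolph asked whether Bell pairs, or even single photons, could be enough \cite{optimistic}. Bartolucci et al.\ \cite{Bartolucci} answered the first half of this question, using three-way boosted Type-I fusions on Bell pairs. To our knowledge the second half has remained open. Linear optics makes Bell pairs from single photons only probabilistically, so all these schemes need either a switched multiplexing stage or an emitter of entangled light.

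In this Letter we show that single photons are enough. Our model is that of \cite{GSBR} without the entangled sources. Identical single photons enter a fixed passive network, and a fixed set of modes is measured by number-resolving detectors. The other modes come in fixed pairs, which we call \emph{ports}. Each port ends in its own tunable two-mode interferometer and two detectors, and is measured once. In our scheme the first set of counts determines the photon number of every port. Ports holding one photon are dual-rail qubits, and the others are unentangled and ignored. Thus no photon is rerouted, and all interference between photons takes place in the fixed network.

\emph{Theorem.} For every $\Delta\ge1$ and $0<\delta<1$ there is an interferometer with detectors, called a cell, that is fed by a number $C(\Delta,\delta)$ of single photons and has the following property. Let $\Gamma$ be any finite graph of degree at most $\Delta$. Place a cell on each vertex and join adjacent cells by fixed fusion gates. Then a number of rounds of single-qubit projective measurements, independent of $\Gamma$, leaves exactly the graph state of $\Gamma-F$, up to known single-qubit unitaries. The set $F$ is known, and contains each vertex independently with probability $\delta$.

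We describe the construction here and give the proofs in the supplementary material.

The difficulty is that the standard circuit makes a $k$-photon GHZ state from single photons with probability $2^{1-2k}$ \cite{Varnava,seed}, so connectivity is lost much faster than it is gained. Our basic building block does not wait for a particular detection pattern. It accepts every pattern, and controls what the pattern can tell us about the output.

Let $G$ be an abelian group of order $n\ge3$, and label $L$ output modes by elements $g_1,\dots,g_L\in G$. The \emph{syndrome} of an occupation string $y\in\{0,1\}^L$ is $h(y)=\sum_o y_og_o$. The source has one bundle of modes, or \emph{lane}, for each $g\in G$, and three parts.

(i) $L$ photons each meet a balanced beamsplitter. For the $o$th photon, one arm is output mode $o$ and the other enters lane $g_o$.

(ii) $R$ copies of the $n$-mode Fourier interferometer of $G$ receive one photon in every input. Output $g$ of each copy enters lane $g$.

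(iii) Each lane $g$ is mixed with $M$ further single photons, $M$ even, in an interferometer $U_g$. All its modes are then counted.

The full list of counts $s$ leaves the output in the unnormalised state
\begin{equation}
2^{-L/2}\sum_y c_y(s)\ket{y}.
\end{equation}
For each $y$, $p_y(s)=|c_y(s)|^2$ is a probability distribution.

\emph{Lemma 1.} (a) The counts $s$ determine $h(y)$. (b) Let $Y$ be a set of strings with the same syndrome and the same photon number, and let $\gamma_y$ be real numbers with $\sum_{y\in Y}\gamma_y=0$. For independent Haar-random $U_g$,
\begin{equation}
\limsup_{R\to\infty}\,\limsup_{M\to\infty}\,\E\sum_s\Big|\sum_{y\in Y}\gamma_yp_y(s)\Big|\le\|\gamma\|_2 .
\label{eq:hide}
\end{equation}

Part (a) follows from the suppression law of Fourier interferometers \cite{Tichy,Dittel}. Part (b) has two causes. The Fourier copies make the lane totals fluctuate in every direction that the suppression law and number conservation allow, so these totals disclose almost nothing else. The last stage then scrambles the finer information within each lane. The Haar average serves only to prove that good interferometers exist, and the device uses one fixed choice.

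A cell is such a source with the following layout. Its output modes form pairs, with rails $0$ and $1$, and $z$ denotes the occupation of rail $1$. A \emph{link} consists of two pairs: a port, and a \emph{leg} that is consumed in the fixed network. There are $\Delta+t$ groups, each with $j$ \emph{inner} and $j$ \emph{outer} links. There are also $w$ \emph{spare} ports. The syndrome consists of three kinds of check:
\begin{enumerate}
\item the photon number of each pair, modulo 3;
\item $z_{\rm port}+z_{\rm leg}$ for each link, modulo 2;
\item for each group $i\ge2$, the sum of $z$ over the ports of groups $1$ and $i$, modulo 2.
\end{enumerate}
These are linear in $y$, so they define labels in a product $G$ of copies of $\mathbb Z_3$ and $\mathbb Z_2$. A pair holds at most two photons, so check 1 gives its photon number exactly. Check 2 copies each leg onto a port. Check 3 ties the groups together as in a parity code \cite{Ralph}, so that one usable link per group will suffice.

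Write $y=(x,u)$, with $x$ on the links and $u$ on the spare ports, and let $P_x=4^{-w}\sum_up_{(x,u)}$. Averaging over many strings $u$ makes the right side of (\ref{eq:hide}) small.

\emph{Lemma 2.} For all $\Delta,t,j$ and $\epsilon>0$ there are $w,R,M$ and fixed $U_g$ such that
\begin{equation}
\tfrac12\sum_s|P_x(s)-P_{x'}(s)|\le\epsilon
\label{eq:tv}
\end{equation}
whenever $x$ and $x'$ give the same checks.

To join the cells, assign to each edge of $\Gamma$ its own group at each endpoint, and fuse the $j$ outer legs of these two groups in pairs. For legs with modes $a_0,a_1$ and $b_0,b_1$, put $a_\pm=(a_0\pm a_1)/\sqrt2$ and $b_\pm=(b_0\pm b_1)/\sqrt2$. The gate counts photons in the four modes
\begin{equation}
(a_+\pm b_+)/\sqrt2,\qquad (a_-\pm ib_-)/\sqrt2 .
\label{eq:fusion}
\end{equation}
A leg with no partner is counted in $a_\pm$. The gate is an unboosted Type-II fusion, in an unbiased basis of the kind introduced by Lim, Beige and Kwek \cite{Lim}. If both legs hold one photon, it succeeds with probability $1/2$ and applies a controlled-$Z$ phase to their $z$ values. Every other outcome applies only local phases, even when a leg is empty or holds two photons.

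\emph{One qubit from each cell:} The state leaving the network is a large superposition with irregular but known amplitudes. As with the AKLT state \cite{Wei}, local measurements reduce it to a graph state. They come in three steps.

First we \emph{select}. Call a link good if its port and its leg each hold one photon, which has probability $1/4$. In each group we keep one good link, taking one that was successfully fused to a good link whenever possible. The other link ports are measured in the $Z$ basis. The checks now allow only two strings, $x^0$ and $x^1$, which differ on every selected link. They will be the two values of the cell's qubit.

Next we \emph{remove the spare ports}. Their bases can be chosen, by the method of Walgate et al.\ \cite{Walgate}, so that every outcome leaves $x^0$ and $x^1$ with weights in the ratio $P_{x^0}(s):P_{x^1}(s)$. By Lemma 2 this ratio is usually close to one.

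Finally we \emph{balance} the two weights exactly, by measuring up to $t$ of the selected ports. This is the realignment of a tilted graph state \cite{Campbell}. One selected port is kept as the cluster qubit. A cell that fails at any step is cut out by $Z$ measurements.

The probability that a cell fails is at most
\begin{equation}
(\Delta+t)\left(\tfrac34\right)^j+\Delta\left(\tfrac{31}{32}\right)^j+\epsilon+2^{-t}.
\label{eq:fail}
\end{equation}
This is as small as we wish if we choose $t$ and $\epsilon$, then $j$, and then apply Lemma 2. Taking $\Gamma$ to be the square lattice and $\delta=0.1$ gives independent site percolation at occupation $0.9$, well above the threshold $p_c\simeq0.593$. Such a state can be renormalised to a perfect cluster state with constant overhead \cite{Browne}. The output of the network is therefore universal for quantum computation.

Photon loss is harder to handle here than in \cite{GSBR}, because a lost photon can falsify a syndrome. However, a cell has constant size, and the damage spreads only a constant distance. If each photon is lost with probability $\eta$, the output is the full graph state subject to local stochastic noise whose strength vanishes with $\delta+C\eta$. The threshold theorem for graph-state computation \cite{AL,Aliferis} then gives a loss threshold $\eta_0>0$ that is independent of the size of the computation. It covers all photons, including the computational ones.

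We have shown that ballistic universal quantum computation needs no entangled sources, which completes the reduction of the input states from three photons to two to one. We have not improved the practical figures of earlier schemes. Our cell is astronomically large, its interferometers $U_g$ are obtained by an existence argument, and the loss rate that we can guarantee is far below the $1.6\%$ reported in \cite{GSBR}. It remains open how small a cell can be, and whether heralded photon sources of low efficiency could be used without multiplexing.

\clearpage
\widetext
\begin{center}
\textbf{\large From single photons to ballistic universal quantum computation --- Supplementary material}
\end{center}

\section{Calculating the second moment of a lane}

Consider a lane with $a$ input modes holding $\nu$ photons, and call their state space $\mathcal H_\nu$. With its ancillas the lane has $m=a+M$ modes and $N=M+\nu$ photons, so there are $D=\binom{N+m-1}{N}$ count patterns $s$. The measurement on $\mathcal H_\nu$ has elements $E_s=\bra{1^M}U^\dagger\ket s\bra sU\ket{1^M}$. Let $S$ denote the swap on $\mathcal H_\nu\otimes\mathcal H_\nu$.

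\emph{Lemma 3.} For fixed $a$ and $\nu$, Haar-random $U\in\mathrm U(m)$, and $M\to\infty$ through even values,
\begin{equation}
D\sum_s\E\,E_s\otimes E_s\longrightarrow 1+S .
\label{eq:second}
\end{equation}

The measurement vectors thus have the second moment of complex Gaussian vectors, a form of deep thermalisation at fixed charge \cite{Chang}. The scalar case $\nu=0$ is anticoncentration of saturated boson sampling, which was proved by representation theory in \cite{Mhiri,Kolarovszki}. We need the operator statement, and derive it in full.

\emph{Proof.} The left side of (\ref{eq:second}) is $\bra\Omega T\ket\Omega$, where $\ket\Omega=\ket{1^M}\ket{1^M}$ and $T=D\sum_s\E\,(U^\dagger\ket s\bra sU)^{\otimes2}$.

Regard the two copies of each mode as a Schwinger spin, so that $\ket k\ket k$ has spin $k$ and $J_z=0$. By $(\mathrm U(m),\mathrm U(2))$ duality \cite{Howe}, two copies of the $N$-photon space decompose into eigenspaces of total spin $J=0,\dots,N$, and these are the inequivalent irreducible representations of $\mathrm U(m)$ with Young diagrams $(N+J,N-J)$. Call their projectors $\Pi_J$. The swap of the two copies acts on them as $(-1)^{N-J}$, and the hook-content formula gives
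\begin{equation}
\Tr\,\Pi_J=(2J+1)\frac{(m)_{N+J}\,(m-1)_{N-J}}{(N+J+1)!\,(N-J)!},
\end{equation}
where $(x)_k$ is the rising factorial. By Schur's lemma,
\begin{equation}
T=\sum_J\lambda_J\Pi_J,\qquad \lambda_J=\frac{D\,\omega_J}{\Tr\,\Pi_J},\qquad \omega_J=\sum_s\bra{s,s}\Pi_J\ket{s,s}.
\end{equation}

Any vector with $J_z=0$ satisfies $\langle e^{-i\theta J_y}\rangle=\sum_J\langle\Pi_J\rangle\mathsf P_J(\cos\theta)$, where $\mathsf P_J$ is the Legendre polynomial. The rotation factorises over modes, so $\sum_J\omega_J\mathsf P_J(x)=\sum_s\prod_i\mathsf P_{s_i}(x)$. This is the coefficient of $\zeta^N$ in $(1-2x\zeta+\zeta^2)^{-m/2}$, which is the Gegenbauer polynomial $C_N^{(m/2)}(x)$. In the same way, the weights $\pi_K$ of spin $K$ in $\ket\Omega$ satisfy $\sum_K\pi_K\mathsf P_K(x)=x^M$. The Legendre expansions of these two polynomials \cite{DLMF} give
\begin{equation}
\omega_J=(2J+1)\frac{(\frac m2)_A\,(\frac{m-1}2)_B}{(\frac32)_A\,B!},\qquad
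\pi_0=\frac1{M+1},\qquad
\frac{\pi_{K+2}}{\pi_K}=\frac{2K+5}{2K+1}\,\frac{M-K}{M+K+3}.
\label{eq:pi}
\end{equation}
Here $A=(N+J)/2$ and $B=(N-J)/2$. Only $J\equiv N\pmod 2$ and even $K\le M$ have nonzero weight. Applying $(x)_{2k}=4^k(\frac x2)_k(\frac{x+1}2)_k$ to the factors of $\Tr\,\Pi_J$, we find
\begin{equation}
\lambda_J=D\,\frac{A!\,(\frac12)_B}{(\frac{m+1}2)_A\,(\frac m2)_B},
\end{equation}
and hence
\begin{equation}
\frac{\lambda_{J+2}}{\lambda_J}=\frac{(N+J+2)(N+m-J-2)}{(N+m+J+1)(N-J-1)}
=1+\frac{(m-1)(2J+3)}{(N+m+J+1)(N-J-1)} .
\label{eq:ratio}
\end{equation}
The sequence starts at $J_0=\nu\bmod2$, with $\lambda_0=1$ for even $N$ and $\lambda_1=\frac{(N+1)(N+m-1)}{N(N+m)}\to1$ for odd $N$. By (\ref{eq:ratio}) it is increasing.

If $\phi\in\mathcal H_\nu\otimes\mathcal H_\nu$ is antisymmetric, $T$ annihilates $\phi\otimes\Omega$, in agreement with (\ref{eq:second}). Now let $\phi$ be a symmetric unit vector. The total spin commutes with the squared spin of the ancillas, so components of $\Omega$ with different $K$ give no cross terms. The spin of $\phi$ is at most $\nu$. The component with ancilla spin $K$ therefore has $|J-K|\le\nu$, and it has $J\equiv N\pmod 2$ because it is symmetric under the swap. By monotonicity,
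\begin{equation}
\sum_K\pi_K\lambda_{\max(K-\nu,J_0)}\le\bra{\phi,\Omega}T\ket{\phi,\Omega}\le\sum_K\pi_K\lambda_{K+\nu}.
\label{eq:sandwich}
\end{equation}

It remains to show that both bounds tend to 2. Taking logarithms in (\ref{eq:pi}) and (\ref{eq:ratio}) gives, uniformly for $J$ and $K$ up to any fixed multiple of $\sqrt M$,
\begin{equation}
\pi_K=(1+o(1))\frac{2K+1}{M}e^{-K^2/2M},\qquad \lambda_J=(1+o(1))\,e^{J^2/4M}.
\end{equation}
To control larger $K$, note that the ratio of consecutive terms of $\pi_k\lambda_{k+\nu}/(2k+1)$ is
\begin{equation}
\frac{M-k}{M-k-1}\cdot\frac{M+k+2\nu+2}{M+k+3}\cdot\frac{M+m-k-2}{M+m+k+2\nu+1}
\le\frac{M-k+1}{M-k-1}\Big(1+\frac{2\nu}M\Big)e^{-2k/(M+m)} .
\end{equation}
Multiplying over $k=0,2,\dots,K-2$ gives
\begin{equation}
\pi_K\lambda_{K+\nu}\le\lambda_\nu e^\nu\,\frac{2K+1}{M-K+1}\exp\Big[-\frac{K(K-2)}{2(M+m)}\Big].
\end{equation}
The terms with $K>M/2$ are thus exponentially small. The sum of those with $\kappa_0\sqrt M<K\le M/2$ tends to zero as $\kappa_0\to\infty$, uniformly in large $M$. Both sides of (\ref{eq:sandwich}) are therefore Riemann sums in $\kappa=K/\sqrt M$, with step $2/\sqrt M$, that converge to $\int_0^\infty\kappa e^{-\kappa^2/4}d\kappa=2$. Neither side depends on $\phi$, which proves (\ref{eq:second}). $\square$

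\section{Information revealed by the counts}

\emph{The Fourier state.} Write $b_g$ for the creation operator of output $g$ of one Fourier interferometer. Its output state is
\begin{equation}
\ket\psi=\prod_\chi\Big(n^{-1/2}\sum_{g\in G}\chi(g)b_g\Big)\ket0,
\end{equation}
where $\chi$ runs over the characters of $G$. Let $\mu$ be the distribution of its occupation vector in $\mathbb Z^G$, and let $\Lambda$ be the lattice generated by differences of points in the support of $\mu$. We need three facts.

(F1) \emph{Every $k$ in the support of $\mu$ satisfies $\sum_gk_gg=0$.} This is the suppression law \cite{Tichy,Dittel}. For any character $\chi'$, the substitution $b_g\to\chi'(g)b_g$ only permutes the factors of $\psi$. Hence $\chi'(\sum_gk_gg)=1$ for all $\chi'$.

(F2) \emph{The state $\psi$ is entangled across every bipartition of its modes.} Each monomial $b_g^n$ has a nonzero coefficient, so the photon number on either side of a cut is indefinite. A product state of definite total number has a definite number in each factor. Consequently there is a $\beta<1$ that bounds every Schmidt coefficient of $\psi$ across every cut.

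(F3) \emph{The lattice $\Lambda$ contains every $d\in\mathbb Z^G$ with $\sum_gd_g=0$ and $\sum_gd_gg=0$.} Write $\psi\propto\prod_\chi(b_0+\ell_\chi)\ket0$ with $\ell_\chi=\sum_{g\ne0}\chi(g)b_g$. By orthogonality of characters, the power sum $Q_r=\sum_\chi\ell_\chi^r$ is $n$ times the sum of $b_{f_1}\cdots b_{f_r}$ over all tuples of nonzero elements with $f_1+\dots+f_r=0$. Since $Q_1=0$, Newton's identities show that the coefficients of $b_0^{n-2}$ and $b_0^{n-3}$ are $-Q_2/2$ and $Q_3/3$. No cancellation occurs within these sums. Let $e_g$ denote the unit vectors. Comparing with the term $b_0^n$, we see that $\Lambda$ contains
\begin{equation}
e_f+e_{-f}-2e_0\quad(f\ne0),\qquad e_f+e_g+e_{-f-g}-3e_0\quad(f,g,f+g\ne0).
\end{equation}
It follows that $e_f+e_g-e_{f+g}-e_0\in\Lambda$ for all $f,g$. Thus $g\mapsto e_g-e_0$ is a homomorphism from $G$ to $\mathbb Z^G/\Lambda$. The class of $d=\sum_gd_g(e_g-e_0)$ is the image of $\sum_gd_gg=0$, so $d\in\Lambda$.

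The total occupation vector of $R$ copies has distribution $\mu^{*R}$. For every fixed $d\in\Lambda$,
\begin{equation}
\sum_k|\mu^{*R}(k)-\mu^{*R}(k-d)|\longrightarrow0\qquad(R\to\infty).
\label{eq:shift}
\end{equation}
By the triangle inequality it suffices to treat $d=k'-k''$ with $k',k''$ in the support. Write $\mu$ as a mixture in which one component, of positive weight, is uniform on $\{k',k''\}$. The number $r$ of draws from this component tends to infinity in probability. Given $r$ and the other draws, the sum is a constant plus $d$ times a binomial$(r,\frac12)$ variable. Shifting that variable by one changes its law by $O(r^{-1/2})$ in total variation, which proves (\ref{eq:shift}).

\emph{Proof of Lemma 1.} Let $\nu_g+M$ be the total count in lane $g$. If the output string is $y$, part (i) of the source sends $1-y_o$ photons into lane $g_o$. By (F1), $\sum_g\nu_gg=\sum_og_o-h(y)$. This proves (a).

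For (b), let $\bar y$ be the complement of $y$. Let $\ket{\Phi_y^\nu}$ be the projection of the lane input $\ket{\bar y}\ket\psi^{\otimes R}$ onto the lane totals $\nu=(\nu_g)$, and put $\mu_y(\nu)=\|\Phi_y^\nu\|^2$. Vectors with different $y$ are orthogonal. Each $\mu_y$ is a translate of $\mu^{*R}$, and by (F3) the translations for two strings in $Y$ differ by an element of $\Lambda$. Fix $y_*\in Y$. Then (\ref{eq:shift}) gives
\begin{equation}
\rho_R:=\sum_{y\in Y}|\gamma_y|\sum_\nu|\mu_y(\nu)-\mu_{y_*}(\nu)|\longrightarrow0 .
\end{equation}

Put $H^\nu=\sum_y\gamma_y\ket{\Phi_y^\nu}\bra{\Phi_y^\nu}$. For counts $s=(s_g)$ with totals $\nu$ we have $\sum_y\gamma_yp_y(s)=\Tr(H^\nu\bigotimes_gE_{s_g})$, and there are $\prod_gD_g$ such $s$. Apply the Cauchy--Schwarz inequality to the sum over these $s$ and to the expectation. Then use Lemma 3 in each of the independent lanes. At fixed $R$ all input spaces have fixed finite dimension, so
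\begin{equation}
\limsup_{M\to\infty}\E\sum_{s\text{ with totals }\nu}\Big|\sum_y\gamma_yp_y(s)\Big|
\le\Big(\Tr\Big[(H^\nu\otimes H^\nu)\bigotimes_g(1+S_g)\Big]\Big)^{1/2}
=\Big(\sum_{I\subseteq G}\|H_I^\nu\|_2^2\Big)^{1/2}
\le\sum_{I\subseteq G}\|H^\nu_I\|_2 .
\end{equation}
Here $H_I^\nu$ is the partial trace over the lanes outside $I$, and the norm is the Hilbert--Schmidt norm. We sum over $\nu$, which takes at most $(nR+L+1)^n$ values, and distinguish three cases.

For $I=\emptyset$ the term is $|\sum_y\gamma_y\mu_y(\nu)|$. Since $\sum_y\gamma_y=0$, its sum over $\nu$ is at most $\rho_R$.

For $I=G$, orthogonality gives the term $(\sum_y\gamma_y^2\mu_y(\nu)^2)^{1/2}$. Its sum over $\nu$ is at most $\|\gamma\|_2+\rho_R$.

For any other $I$, (F2) bounds the Schmidt coefficients of $\ket{\bar y}\ket\psi^{\otimes R}$ across the cut by $\beta^R$. The projection onto $\nu$ is a product of projectors on the two sides, and cannot increase the largest coefficient. The reduced operator of $\Phi_y^\nu$ thus has operator norm at most $\beta^{2R}$ and trace at most one, so its Hilbert--Schmidt norm is at most $\beta^R$. All these terms together contribute at most $2^n(nR+L+1)^n\|\gamma\|_1\beta^R$.

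As $R\to\infty$ only $\|\gamma\|_2$ survives. $\square$

\emph{Proof of Lemma 2.} Let $x\ne x'$ give the same checks. Fix the photon number of each spare port, and suppose that $w'$ of these numbers equal one. There are $W=2^{w'}$ compatible strings $u$. The $2W$ strings $(x,u)$ and $(x',u)$ share a syndrome, and by check 1 they share a photon number. Apply Lemma 1(b) with $\gamma=1/W$ on the former and $\gamma=-1/W$ on the latter, so that $\frac12\|\gamma\|_2\le2^{-w'/2}$. For uniform $u$, the number $w'$ is binomial$(w,\frac12)$. The triangle inequality gives
\begin{equation}
\limsup_{R\to\infty}\,\limsup_{M\to\infty}\ \E\,\tfrac12\sum_s|P_x(s)-P_{x'}(s)|\le\Big(\frac{1+2^{-1/2}}2\Big)^w .
\end{equation}
The number of pairs $(x,x')$ does not depend on $w$. We can therefore choose $w$, then $R$, then $M$, so that the expected sum of these distances over all pairs is less than $\epsilon$. Some choice of the $U_g$ does at least as well as the average. $\square$

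\section{Calculating the site probability}

In this section we prove the theorem. Choose $t$, $\epsilon$ and $j$ so that the first two terms of (\ref{eq:fail}) sum to at most $\delta/2$, and likewise the last two. Every cell uses the same interferometers, given by Lemma 2.

\emph{Fusion outcomes.} The syndromes fix the photon number of each leg. A leg is therefore $\ket{00}$, $\ket{11}$ or a qubit with value $z$. Suppose that both legs in (\ref{eq:fusion}) are qubits, with values $z$ and $z'$. One click in $(a_++\sigma b_+)/\sqrt2$ and one in $(a_-+i\tau b_-)/\sqrt2$, where $\sigma,\tau=\pm1$, has amplitude
\begin{equation}
\mathcal A_{zz'}=\tfrac14\big[\sigma(-1)^z+i\tau(-1)^{z'}\big].
\end{equation}
These four outcomes are the successes. They satisfy $|\mathcal A_{zz'}|^2=\frac18$ and $\mathcal A_{00}\mathcal A_{11}=-\mathcal A_{01}\mathcal A_{10}$. Their total probability is thus $\frac12$, and each applies $(-1)^{zz'}$ times local phases. In the remaining outcomes both photons are in the $+$ modes or both are in the $-$ modes, which measures each leg in the $X$ basis.

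If only leg $a$ is a qubit, leg $b$ is the vacuum or $\ket{11}\propto(b_+^{\dagger2}-b_-^{\dagger2})\ket0$. It then puts an even number of photons into the $+$ modes, so the parity of that count measures $a$ in the $X$ basis. The same holds with $a$ and $b$ exchanged, and for a leg without a partner. If neither leg is a qubit, the input to the gate is fixed. In all cases the modulus of the amplitude depends on the legs only through their photon numbers.

By checks 1 and 2, different strings with the same syndrome differ on the ports, so they do not interfere when the legs are measured. The counts, the fusion outcomes and any $Z$ measurements of ports therefore have the following joint law. Each cell $v$ draws an independent uniform string $y_v$ and then counts $s_v\sim p_{y_v}$. Each fusion independently draws an outcome whose law depends only on the photon numbers of its legs. In particular, links are good independently with probability $\frac14$. Call a fusion good if it succeeds and both of its links are good. This has probability $\frac1{32}$.

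\emph{Selection.} Orient the edges of $\Gamma$ arbitrarily. Reject cell $v$ if one of its groups has no good inner link, or if an edge pointing to $v$ has no good fusion. For different cells these events depend on disjoint sets of links and gates, so they are independent. Their probabilities satisfy
\begin{equation}
r_v\le(\Delta+t)(3/4)^j+\Delta(31/32)^j\le\delta/2 .
\end{equation}
All ports of a rejected cell are measured in the $Z$ basis. Any other cell selects in each group the link of the first good fusion, or the first good inner link if the group has no good fusion. It measures its other link ports in the $Z$ basis.

The unselected links are now known. Check 3 fixes the relative $z$ values of the $\Delta+t$ selected ports, so exactly two strings $x^\xi$, $\xi\in\{0,1\}$, remain. Two adjacent unrejected cells have selected the same good fusion, which contributes $(-1)^{\xi_v\xi_{v'}}$ up to local phases. Every other fusion involves at most one unknown bit and contributes a known local phase. Absorbing these phases, the state is
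\begin{equation}
\prod_{vv'}\mathrm{CZ}_{vv'}\bigotimes_v\Big(\ket{\bar0}\ket{\varphi_0}+\ket{\bar1}\ket{\varphi_1}\Big)_v,
\qquad\|\varphi_\xi\|^2\propto P_{x^\xi}(s_v).
\end{equation}
The products run over unrejected cells and the edges between them. The states $\ket{\bar0}$ and $\ket{\bar1}$ are complementary strings on the selected ports, and $\varphi_0,\varphi_1$ are known vectors on the spare qubits. Reserve one selected port in each cell. The CZ gates may be taken to act on the reserved ports, so they commute with the next two steps, whose outcomes are then independent between cells. A cell with $\varphi_0=0$ or $\varphi_1=0$ is declared to have failed.

\emph{Removing the spare ports.} We follow \cite{Walgate}. The operator
\begin{equation}
\Theta=\frac{\ket{\varphi_0}\bra{\varphi_0}}{\|\varphi_0\|^2}-\frac{\ket{\varphi_1}\bra{\varphi_1}}{\|\varphi_1\|^2}
\end{equation}
is traceless, so its reduction to the first spare qubit is a real combination of Pauli matrices. Measure that qubit along an axis orthogonal to this Bloch vector. For either outcome $e$, the operator $\bra e\Theta\ket e$ on the remaining qubits is again traceless, and we repeat. After the last qubit it is the number zero. Every outcome therefore leaves a state $\alpha_0\ket{\bar0}+\alpha_1\ket{\bar1}$ whose weights $q_\xi=|\alpha_\xi|^2$ are in the ratio $P_{x^0}(s_v):P_{x^1}(s_v)$.

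\emph{Balancing.} Take an unreserved selected port, label its basis states by $\xi$, and measure it with the orthonormal bras
\begin{equation}
\frac{\alpha_1\bra0+\alpha_0\bra1}{\sqrt{q_0+q_1}},\qquad\frac{\alpha_0^*\bra0-\alpha_1^*\bra1}{\sqrt{q_0+q_1}} .
\end{equation}
The first outcome makes the two amplitudes equal. The second replaces the unnormalised weights by $q_\xi^2/(q_0+q_1)$, and we try again with another port. This replacement preserves $q_0-q_1$ and at least halves the smaller weight. The probability of $t$ failures in a row is thus at most
\begin{equation}
\frac{|q_0-q_1|}{q_0+q_1}+2^{-t},
\label{eq:balance}
\end{equation}
a bound which also covers the case of a vanishing weight. After a success we measure the remaining unreserved ports in the $X$ basis, which applies a known phase to the reserved port. After a failure we measure all remaining ports in the $Z$ basis, which deletes the vertex. What is left is exactly the graph state on the successful cells, up to known single-qubit unitaries.

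\emph{Independence of the deletions.} Condition on the checks of all the strings $x_v$, the fusion outcomes and the $Z$ results on link ports. These data determine the rejections and each pair $\{x^0,x^1\}$. Under the joint law above, $x_v$ is then uniform on its pair and $u_v$ is uniform. So the $s_v$ of the unrejected cells are independent, with laws $\frac12(P_{x^0}+P_{x^1})$. Averaging (\ref{eq:balance}) and using (\ref{eq:tv}), these cells fail independently, with known conditional probabilities $f_v\le\epsilon+2^{-t}\le\delta/2$.

Finally, keep each successful cell with probability $(1-\delta)/[(1-r_v)(1-f_v)]$, which is at most one, and otherwise delete it by a $Z$ measurement. Whatever the conditioning data, unrejected cells now survive independently with probabilities $(1-\delta)/(1-r_v)$. The rejections are themselves independent, so each cell survives independently with probability $1-\delta$. The procedure uses at most $w+t+3$ rounds of measurement. This proves the theorem. $\square$

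\section{Renormalisation, photon loss and scaling of resources}

\emph{Renormalisation.} Browne et al.\ \cite{Browne} consider an $\ell\times\ell$ square cluster state whose sites are present independently, at known positions, with probability $p>p_c$. They prove that, with probability tending to one as $\ell\to\infty$, Pauli measurements found in polynomial time convert it into a perfect hexagonal cluster state of linear size proportional to $\ell$. Our theorem supplies exactly this input. A cluster state with $Q$ qubits therefore costs $O(Q)$ photons, beamsplitters and detectors, and each photon crosses a bounded number of components. The bases used inside a cell depend on a bounded amount of local data, and can be read from a fixed table.

\emph{Photon loss.} Suppose that every photon is lost independently with the same probability $\eta$. Uniform loss commutes with passive optics, so we may place it at the sources. The set $F'$ of cells with a missing photon then contains each cell independently, with probability at most $C\eta$.

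Extend the classical rules in any fixed way to records that cannot occur without loss. For the analysis, append a step in which each cell undoes its known unitary and moves its qubit to a standard register. A deleted cell supplies $\ket0$. A reserved port without exactly one photon supplies a maximally mixed qubit, which in practice means reporting a random measurement result.

Now purify all measurements and classical operations. The preparation becomes a unitary $V$, made of operations within cells and three layers of operations across edges. These layers are the fusions, the exchange of syndromes, and the exchange of the port results that fix the local unitaries. Within a layer, different edges act on separate registers. The lossy input differs from the ideal input by a unitary on the cells of $F'$. Conjugating by $V$, the lossy output differs from the ideal output by a unitary $V'$ supported within distance 3 of $F'$.

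By the theorem, the ideal output is $\sum_F\sqrt{\Pr(F)}\,\ket{\Gamma-F}\ket0^{\otimes F}\ket{e_F}$, where the environment state $e_F$ includes a deletion flag in each cell. The state $\ket{\Gamma-F}\ket0^{\otimes F}$ is obtained from $\ket\Gamma$ by a unitary on $F$ and its neighbours. Flags outside the support of $V'$ can be measured without changing the state of the output qubits, and are raised independently with probability $\delta$. Hence the lossy output is $\ket\Gamma$ acted on by an operation supported on a random set $\mathcal B$. This set lies within distance 4 of a set that contains each vertex independently with probability at most $\delta+C\eta$.

Let $b$, which depends only on $\Delta$, bound the size of a ball of radius 8. Any vertex set $I$ contains at least $|I|/b$ vertices whose balls of radius 4 are disjoint. Whenever $b(\delta+C\eta)\le1$, it follows that
\begin{equation}
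\Pr(I\subseteq\mathcal B)\le\big[b(\delta+C\eta)\big]^{|I|/b}.
\end{equation}
This is local stochastic noise of strength $[b(\delta+C\eta)]^{1/b}$. A fault-tolerant circuit can be simulated by single-qubit measurements on a graph state of bounded degree, and this simulation has a constant accuracy threshold for local noise \cite{AL,Aliferis}. Take $\Gamma$ to be that graph. Choosing $\delta$ small fixes $C$, and every $\eta\le\eta_0:=\delta/C$ is then below threshold.

\emph{Size of a cell.} A cell has $L=8j(\Delta+t)+2w$ output modes and uses $C=L+n(R+M)$ photons, with $n\ge3^{L/2}$. For $\Delta=4$ and $\delta=0.1$, our conditions are met by $t=5$, $\epsilon=0.018$ and $j=140$. This already gives $n>10^{2400}$, and we have not bounded $R$ or $M$. The scaling with the size of the computation is linear, but the prefactor is of no practical use.

\section{Comparison with previous ballistic schemes}

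\begin{center}
\begin{tabular}{lll}
\hline
Scheme & Input states & Photons per input state\\
\hline
Kieling et al.\ \cite{Kieling} & small cluster states & 4 or 5\\
Gimeno-Segovia et al.\ \cite{GSBR}; also \cite{Zaidi,Pant}\quad & GHZ states & 3\\
Bartolucci et al.\ \cite{Bartolucci} & Bell pairs & 2\\
This work & unentangled photons\quad & 1\\
\hline
\end{tabular}
\end{center}

Pant et al.\ \cite{Pant} show that $m$-qubit fusions of $k$-qubit microclusters need a success probability of at least $1/[(k-1)(m-1)]$, which excludes $k=1$. There is no conflict with our theorem. Their bound concerns qubits that are each either kept or sent whole into one fusion. Here a photon is shared between an output mode and a lane, and qubits are defined only after the counts are known.

Recent work has boosted Type-I fusion with single-photon ancillas \cite{Melkozerov} and raised the success probability of GHZ measurements \cite{Hoven}. These gates join entangled states that must already be available. Fourier suppression laws have been used to herald GHZ states from single photons on particular detection patterns \cite{Paesani}. Our source uses them to impose linear checks on all patterns, and Lemma 1(b) is what makes the resulting states usable.

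Rudolph \cite{third} showed that single photons spread over many parties carry enough entanglement for universal computation. In that protocol the parties repeatedly apply outcome-dependent multimode interferometers and partial measurements, so the feed-forward of \cite{KLM} is moved to the receivers. In the present scheme each photon meets at most one tunable element, a two-mode rotation placed directly in front of its detectors.

\begin{thebibliography}{99}
\bibitem{KLM} E. Knill, R. Laflamme, and G. J. Milburn, Nature \textbf{409}, 46 (2001).
\bibitem{RB} R. Raussendorf and H. J. Briegel, Phys. Rev. Lett. \textbf{86}, 5188 (2001).
\bibitem{Nielsen} M. A. Nielsen, Phys. Rev. Lett. \textbf{93}, 040503 (2004).
\bibitem{BR} D. E. Browne and T. Rudolph, Phys. Rev. Lett. \textbf{95}, 010501 (2005).
\bibitem{Kieling} K. Kieling, T. Rudolph, and J. Eisert, Phys. Rev. Lett. \textbf{99}, 130501 (2007).
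\bibitem{GSBR} M. Gimeno-Segovia, P. Shadbolt, D. E. Browne, and T. Rudolph, Phys. Rev. Lett. \textbf{115}, 020502 (2015), arXiv:1410.3720.
\bibitem{Zaidi} H. A. Zaidi, C. Dawson, P. van Loock, and T. Rudolph, Phys. Rev. A \textbf{91}, 042301 (2015).
\bibitem{Grice} W. P. Grice, Phys. Rev. A \textbf{84}, 042331 (2011).
\bibitem{Ewert} F. Ewert and P. van Loock, Phys. Rev. Lett. \textbf{113}, 140403 (2014).
\bibitem{Pant} M. Pant, D. Towsley, D. Englund, and S. Guha, Nat. Commun. \textbf{10}, 1070 (2019), arXiv:1701.03775.
\bibitem{optimistic} T. Rudolph, APL Photonics \textbf{2}, 030901 (2017), arXiv:1607.08535.
\bibitem{Bartolucci} S. Bartolucci et al., \emph{Creation of entangled photonic states using linear optics}, arXiv:2106.13825.
\bibitem{Varnava} M. Varnava, D. E. Browne, and T. Rudolph, Phys. Rev. Lett. \textbf{100}, 060502 (2008).
\bibitem{seed} S. Bartolucci et al., \emph{Beyond fidelity: resolving errors in photonic seed state generation}, arXiv:2610.26603, Appendix G.
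\bibitem{Tichy} M. C. Tichy, M. Tiersch, F. de Melo, F. Mintert, and A. Buchleitner, Phys. Rev. Lett. \textbf{104}, 220405 (2010).
\bibitem{Dittel} C. Dittel et al., Phys. Rev. Lett. \textbf{120}, 240404 (2018).
\bibitem{Ralph} T. C. Ralph, A. J. F. Hayes, and A. Gilchrist, Phys. Rev. Lett. \textbf{95}, 100501 (2005).
\bibitem{Lim} Y. L. Lim, A. Beige, and L. C. Kwek, Phys. Rev. Lett. \textbf{95}, 030505 (2005).
\bibitem{Wei} T.-C. Wei, I. Affleck, and R. Raussendorf, Phys. Rev. Lett. \textbf{106}, 070501 (2011).
\bibitem{Walgate} J. Walgate, A. J. Short, L. Hardy, and V. Vedral, Phys. Rev. Lett. \textbf{85}, 4972 (2000).
\bibitem{Campbell} E. T. Campbell, J. Fitzsimons, S. C. Benjamin, and P. Kok, Phys. Rev. A \textbf{75}, 042303 (2007).
\bibitem{Browne} D. E. Browne, M. B. Elliott, S. T. Flammia, S. T. Merkel, A. Miyake, and A. J. Short, New J. Phys. \textbf{10}, 023010 (2008), arXiv:0709.1729.
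\bibitem{AL} P. Aliferis and D. W. Leung, Phys. Rev. A \textbf{73}, 032308 (2006), arXiv:quant-ph/0503130.
\bibitem{Aliferis} P. Aliferis, \emph{Level reduction and the quantum threshold theorem}, arXiv:quant-ph/0703230, Theorem 7.
\bibitem{Chang} R.-A. Chang, H. Shrotriya, W. W. Ho, and M. Ippoliti, \emph{Deep thermalization under charge-conserving quantum dynamics}, arXiv:2408.15325.
\bibitem{Mhiri} H. Mhiri, H. Thomas, L. Monbroussou, U. Chabaud, Z. Holmes, and E. Kashefi, \emph{Boson sampling beyond the dilute regime: second moments and anti-concentration}, arXiv:2604.14323.
\bibitem{Kolarovszki} Z. Kolarovszki, \'A. Kaposi, Z. Zimbor\'as, and M. Oszmaniec, \emph{General framework for anticoncentration and linear cross-entropy benchmarking in photonic quantum advantage experiments}, arXiv:2604.15258.
\bibitem{Howe} R. Howe, \emph{Perspectives on invariant theory}, in The Schur Lectures (1992), Israel Math. Conf. Proc. \textbf{8}, 1 (1995).
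\bibitem{DLMF} NIST Digital Library of Mathematical Functions, Sec.~18.18(iv), connection formulas for ultraspherical polynomials.
\bibitem{Melkozerov} A. A. Melkozerov, S. S. Straupe, and M. Yu. Saygin, \emph{Single-photon-boosted type-I fusion gates}, arXiv:2603.27315.
\bibitem{Hoven} S. N. van den Hoven, L. A. Pettersson, A. S. S{\o}rensen, and S. Paesani, \emph{High-efficiency photonic GHZ measurements with linear optics}, arXiv:2610.41524.
\bibitem{Paesani} S. Paesani, J. F. F. Bulmer, A. E. Jones, R. Santagati, and A. Laing, Phys. Rev. Lett. \textbf{126}, 230504 (2021).
\bibitem{third} T. Rudolph, arXiv:2107.13023.
\end{thebibliography}

\end{document}
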